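\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Single leptoquark production beyond next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the QCD description of single scalar leptoquark (LQ) production, $pp\to\Phi\ell$, beyond next-to-leading order (NLO) by resumming threshold logarithms at next-to-next-to-leading logarithmic (NNLL) accuracy. The result is analytic, differential in the invariant mass and scattering angle of the $\Phi\ell$ pair, and valid for every scalar LQ and initial quark flavour. Its process-dependent input is the one-loop $qg\to\Phi\ell$ amplitude, which we derive in compact form. We obtain (i) all plus distributions of the next-to-next-to-leading order (NNLO) cross section, (ii) the four leading threshold logarithms at every higher order, and (iii) all NNLO logarithms of the inclusive partonic cross section at the production threshold. The same accuracy follows for resonant production, $q\ell\to\Phi$. We give the formula that matches these corrections to the existing NLO predictions.}

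\begin{document}
\maketitle

\section{Introduction}
\label{sec:introduction}

A leptoquark (LQ) is a colour-triplet boson with a direct coupling to one quark and one lepton. Such states arise in models of quark--lepton unification~\cite{Pati}, and their phenomenology is reviewed in ref.~\cite{Review}. A hadron collider can produce them in pairs, singly with a lepton, or as a resonance in quark--lepton fusion. The last two mechanisms need less energy and take over when the LQ is heavy and its Yukawa coupling is sizeable. Soft-gluon corrections grow with the LQ mass, so they matter in the same regime.

Dor\v sner and Greljo~\cite{DG} provided next-to-leading order (NLO) QCD cross sections for scalar LQ pair production and for single LQ + lepton production from all five initial flavours. Earlier NLO studies of the latter process include refs.~\cite{Alves,Hammett}. Pair production has since been improved by threshold resummation at next-to-next-to-leading logarithmic (NNLL) accuracy~\cite{Borschensky}. Resonant production~\cite{Buonocore} has been computed at NLO~\cite{GS} and matched to a parton shower~\cite{Powheg}. To our knowledge, neither single production mechanism has been treated at NNLL or at next-to-next-to-leading order (NNLO).

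The closest existing calculations concern other processes with the same colour flow. Squark--electroweakino production has been resummed at next-to-leading logarithmic (NLL) accuracy~\cite{Fiaschi}. Associated $tW$ production is known at NNLL~\cite{Kidonakis,LLSW}, but its hard function, which involves a heavy fermion, does not apply to an LQ.

In this paper we bring both single production mechanisms to NNLL accuracy. The resummation formalism~\cite{Sterman,KS,Ahrens,LLSW}, the soft integrals, and the anomalous dimensions are taken from the literature. The one-loop correction to $qg\to\Phi\ell$ is contained in the numerical NLO calculations, and we derive it here in closed form. The new predictions are the terms of relative order $\alpha_s^2$ and higher in eqs.~\eqref{eq:main}, \eqref{eq:nnlo}, \eqref{eq:n3lo}, \eqref{eq:f2}, and~\eqref{eq:res}. They are exact at leading power in the threshold variable. They do not amount to a complete NNLO calculation, and we do not perform the numerical convolution with parton distribution functions (PDFs).

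Section~\ref{sec:calculation} contains the set-up, the hard and soft functions, and their validation. In section~\ref{sec:analysis} we resum the logarithms and expand the result. Section~\ref{sec:searches} discusses its use in LQ searches, and section~\ref{sec:conclusions} concludes. The loop calculation is given in appendix~\ref{app:loop} and the universal constants in appendix~\ref{app:constants}.

\section{Calculation and validation}
\label{sec:calculation}

\subsection{Scalar LQ set-up}

After charge conjugation of fields where necessary, each quark--lepton coupling of a scalar LQ charge eigenstate takes the form
\begin{equation}
\mathcal L\supset y_{q\ell}\,\Phi^\dagger\,\bar\ell P_{L,R}\,q+\mathrm{h.c.}
\end{equation}
For massless fermions the two chiralities do not interfere and give equal cross sections. One calculation therefore covers $S_1$, $\tilde S_1$, $S_3$, $R_2$, and $\tilde R_2$. We treat the LQ as stable and work at lowest order in all couplings except $\alpha_s$. The mass $m_\mathrm{LQ}$ is the pole mass, while $y_{q\ell}$ and $a\equiv\alpha_s/(4\pi)$ are $\overline{\rm MS}$ couplings. The top quark and the LQ are decoupled from the running of $\alpha_s$. We set $\mu_R=\mu_F=\mu$ and use units in which $m_\mathrm{LQ}=1$.

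For $q(p_1)\,g(p_2)\to\Phi(p_3)\,\ell(p_4)$ we define
\begin{equation}
s=(p_3+p_4)^2,\quad t=(p_1-p_4)^2,\quad u=(p_2-p_4)^2,\quad t_1=t-1,\quad u_1=u-1,
\end{equation}
so that $s+t+u=1$. With a gluon polarisation vector $e$ that satisfies $e\cdot p_1=e\cdot p_2=0$, the tree amplitude is $-g_sy_{q\ell}T^a(\mathcal S_t+\mathcal S_s)$, where
\begin{equation}
\mathcal S_t=\frac{2e\cdot p_3}{t_1}\,\bar u(p_4)u(p_1),\qquad
\mathcal S_s=\frac1s\,\bar u(p_4)\slashed p_2\slashed e\,u(p_1).
\end{equation}
The two gluon helicities, labelled $h=\pm$, have tree amplitudes in the ratio $|\mathcal M^{(0)}_+/\mathcal M^{(0)}_-|=|t|$. The Born cross section is
\begin{equation}
\frac{\dd\sigma_0}{\dd t}=\frac{\alpha_s|y_{q\ell}|^2}{48}\,\frac{(-u)(1+t^2)}{s^3t_1^2},\qquad 1-s\le t\le0 .
\label{eq:born}
\end{equation}

Beyond tree level we define $t=-(s-1)(1-\cos\theta)/2$ and $u=1-s-t$, where $\theta$ is the angle between the lepton and the incoming quark in the $\Phi\ell$ rest frame. Let $S$ and $\hat s$ be the squared hadronic and partonic energies, and let $\tau=s/S$ and $z=s/\hat s$. The quark--gluon channel contributes
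\begin{equation}
\frac{\dd\sigma}{\dd\tau\,\dd t}=\frac{\dd\sigma_0}{\dd t}\int_\tau^1\frac{\dd z}{z}\,\mathcal L_{qg}(\tau/z)\,\omega(z),
\label{eq:xs}
\end{equation}
where $\mathcal L_{qg}=2f_q\otimes f_g$ and $\omega=\delta(1-z)+\mathcal O(a)$. The other channels are suppressed by a power of $1-z$.

We rely on the threshold factorisation theorem~\cite{KS,Ahrens}, in the form used for $bg\to tW$ in ref.~\cite{LLSW}. It states that, up to terms suppressed by $1/N$ times logarithms,
\begin{equation}
\tilde\omega(N)\equiv\int_0^1\dd z\,z^{N-1}\omega(z)=H(\mu)\,\tilde s(L,\mu),\qquad
L=\ln\frac{s}{\bar N^2\mu^2},\quad \bar N=Ne^{\gamma_E}.
\label{eq:fact}
\end{equation}
The hard function $H$ is the squared virtual amplitude, with infrared poles minimally subtracted, divided by its Born value. The soft function $\tilde s$ describes radiation of total energy $E$ from three Wilson lines, weighted with $\exp(-2NE/\sqrt s)$. Wilson lines depend only on colour and velocity, so the theorem applies with $\Phi$ in place of the top quark and the lepton in place of the $W$. Since $\mathbf 3\otimes\mathbf 8$ contains $\mathbf 3$ once, there is no colour mixing.

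\subsection{Hard function}

We introduce $L_s=\ln(-s-i0)$ and, for $x=t,u$,
\begin{equation}
\begin{aligned}
L_x&=\ln(1-x), & T&=\frac{L_s^2+\pi^2}{2(s-1)},\\
\Lambda_x&=(L_s-L_x)^2+\pi^2,\qquad & \Lambda&=(L_s-L_t-L_u)^2+\pi^2 .
\end{aligned}
\label{eq:defs}
\end{equation}
In appendix~\ref{app:loop} we show that the renormalised amplitudes in $4-2\ep$ dimensions, at $\mu=1$, are $\mathcal M_h=\mathcal M_h^{(0)}[1+a(P+R_h)]$, with
\begin{align}
P&=-\frac{C_F+C_A}{\ep^2}+\frac1\ep\left[C_F\Big(2L_u-\frac52\Big)+C_A(L_s+L_t-L_u)-\frac{\beta_0}2\right],\label{eq:poles}\\
R_h&=C_F\,(v_F+r_h^F)+C_A\,(v_A-r^A_h).\label{eq:R}
\end{align}
The helicity-independent terms are
\begin{equation}
\begin{aligned}
v_F&=-2L_u^2-4L_tL_u-4\Li(u)-2\Li(t)+\tfrac32\zeta_2-2,\\
v_A&=L_u^2+2L_tL_u-2L_sL_t+2\Li(u)+\tfrac52\zeta_2,
\end{aligned}
\end{equation}
and the helicity-dependent ones are
\begin{equation}
\begin{aligned}
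r_-^F&=t_1\left[1-\frac{L_u(L_u+2L_t-2L_s)}{u}\right],\qquad
r_-^A=t_1\left[1-\frac{\Lambda}{2u}\right],\\
r_+^F&=\frac{2t_1}{t}\left[\frac{sL_s}{s-1}+\frac{t\,T}{u(s-1)}-\frac{u_1^2\Lambda_u}{2tu}+\frac{(tu+u_1)L_tL_u}{tu}\right],\\
r_+^A&=\frac{t_1}{2t^2}\left[\frac{(tu+u_1)\Lambda}{u}+s\Lambda_u\right].
\end{aligned}
\label{eq:r}
\end{equation}
Hence $H=1+ah_1+\mathcal O(a^2)$ with
\begin{equation}
h_1=2\,\mathrm{Re}\,\frac{t^2R_++R_-}{1+t^2}-C\ln^2\mu^2+(d_0+2C\ln s)\ln\mu^2 ,
\label{eq:h1}
\end{equation}
where the scale dependence follows from the poles and
\begin{equation}
C=C_F+C_A,\qquad d_0=2C_F(2L_u-\ln s-1)+2C_A(L_t-L_u).
\label{eq:d0}
\end{equation}

\subsection{Soft function}

The eikonal factor for a gluon of momentum $k$ and energy $E$ is
\begin{equation}
C_Aw_{12}+(2C_F-C_A)w_{13}+C_Aw_{23}-C_Fw_{33},\qquad w_{ij}=\frac{p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)}.
\end{equation}
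The energy integral equals $\Gamma(-2\ep)(2N/\sqrt s)^{2\ep}$. Let $(1-2\ep)I_{ij}$ be the average of $E^2w_{ij}$ over directions in $3-2\ep$ dimensions. Each $w_{ij}$ then contributes
\begin{equation}
-\frac{2a}{\ep}\,e^{-\ep L}\,e^{-\ep\gamma_E}\Gamma(1-\ep)\,I_{ij}
\end{equation}
to the bare soft function. The angular integrals are standard~\cite{Beenakker}. For an LQ of velocity $(s-1)/(s+1)$ they read, through $\mathcal O(\ep)$,
\begin{gather}
I_{12}=-\frac1\ep,\qquad I_{13}=\frac12\Big(-\frac1\ep+2L_u-\ln s-\ep J_u\Big),\qquad I_{33}=1+\ep\,\frac{s+1}{s-1}\ln s,\nonumber\\
J_u=L_u^2-\frac12\ln^2s+2\Li(u)-2\Li\Big(\frac{t}{1-u}\Big).
\end{gather}
The exchange $t\leftrightarrow u$ gives $I_{23}$ and $J_t$. After subtraction of the poles,
\begin{equation}
\begin{aligned}
\tilde s&=1+a\,(CL^2+d_0L+c_s)+\mathcal O(a^2),\\
c_s&=C\zeta_2+(2C_F-C_A)J_u+C_AJ_t+2C_F\,\frac{s+1}{s-1}\ln s .
\end{aligned}
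\label{eq:soft}
\end{equation}

\subsection{Validation}
\label{sec:validation}

\textbf{Infrared poles}: Eq.~\eqref{eq:poles} agrees with the general formula for amplitudes with a massive coloured leg~\cite{BN}.

\textbf{Spurious poles}: The denominators $t$ and $u$ in eq.~\eqref{eq:r} come from tensor reduction and must cancel. For $t\to0$ one has $\Lambda_u\to2\pi it/s$, $\Lambda\to2\pi itu/s$, and $L_s\to L_u-i\pi$. The brackets in $r_+^F$ and $r_+^A$ then vanish as $t$ and $t^2$, respectively. The poles at $u=0$ cancel in the same way.

\textbf{Collinear limit}: After crossing to $\Phi\to q\ell g$ we can take $s\to0$, where $t$ and $u=1-t$ are the quark and gluon momentum fractions. Let
\begin{equation}
R_0=-C_F\left(2+\tfrac12\zeta_2\right)
\label{eq:R0}
\end{equation}
be the finite part of the one-loop $\Phi q\ell$ vertex, derived in appendix~\ref{app:loop}. Using $\Li(t)+\Li(u)=\zeta_2-L_tL_u$, we find that $R_h-R_0$ tends to the $\mathcal O(\ep^0)$ term of
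\begin{equation}
\Big(1-\frac{\zeta_2\ep^2}2\Big)\frac{(-s)^{-\ep}}{\ep^2}\Big[(2C_F-C_A)\big(1-F(t)\big)-C_AF(u)\Big]+\delta_{h-}(C_A-C_F)\,u,
\end{equation}
where $F(x)={}_2F_1(1,-\ep;1-\ep;1-1/x)$. This is the one-loop splitting amplitude~\cite{Bern} divided by its tree value. The comparison tests the dilogarithms and the rational terms for both helicities and both colour factors.

\textbf{Decay width}: Real emission in LQ decay contributes, relative to the tree-level width,
\begin{equation}
\frac{2aC_Fe^{\ep\gamma_E}}{\Gamma(1-\ep)}\int_{s,t,u>0}\frac{\dd s\,\dd t}{(stu)^{\ep}}\,\frac{u(1+t^2-\ep t_1^2)}{st_1^2}
=2aC_F\Big(\frac1{\ep^2}+\frac5{2\ep}+\frac{35}4-\frac72\zeta_2\Big).
\end{equation}
The vertex cancels the poles and adds $2aR_0$. The sum, $(9/2-4\pi^2/9)\,\alpha_s/\pi$, is the result of ref.~\cite{Plehn} against which ref.~\cite{DG} was validated. Our $y_{q\ell}(m_\mathrm{LQ})$ is therefore the coupling used there.

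\textbf{Soft function}: For $s\to1$ the $\mathcal O(a)$ term of eq.~\eqref{eq:soft} becomes $C(L^2+\zeta_2)-2C_F(L-2)$, the known result for a triplet produced at rest~\cite{BFS}.

\section{Threshold analysis}
\label{sec:analysis}

\subsection{Single scalar LQ production at NNLL}

The hard function and the large-$N$ moments of the PDFs obey~\cite{BN,BNX}
\begin{align}
\frac{\dd\ln(H\,\dd\sigma_0/\dd t)}{\dd\ln\mu}&=\gamma_\mathrm{cusp}\big[C_A(\ln s+L_t-L_u)+2C_FL_u-C\ln\mu^2\big]+2(\gamma^q+\gamma^g+\gamma^Q),\nonumber\\
\frac{\dd\ln\tilde f_i}{\dd\ln\mu}&=-2C_i\gamma_\mathrm{cusp}\ln\bar N+2\gamma^{\phi_i},
\end{align}
with $C_q=C_F$, $C_g=C_A$, and $\gamma_\mathrm{cusp}=4a(1+K_1a+K_2a^2+\dots)$. The massive-leg term $\gamma^Q$ belongs to the Wilson line and does not depend on spin. The first equation receives three-loop corrections without an explicit $\ln\mu$~\cite{LS}, which lie beyond NNLL. Scale independence of eq.~\eqref{eq:xs}, together with the constants of appendix~\ref{app:constants}, gives
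\begin{align}
\frac{\dd\ln\tilde s}{\dd\ln\mu}&=-C\gamma_\mathrm{cusp}L-2(d_0a+d_1a^2+\dots),\label{eq:rge}\\
d_1&=K_1d_0+4C_FC_A(1-\zeta_3)+C\left[C_A\Big(14\zeta_3-\frac{404}{27}\Big)+\frac{56}{27}n_f+\beta_0\zeta_2\right].
\end{align}
At one loop this agrees with the direct calculation in eq.~\eqref{eq:soft}.

We integrate eq.~\eqref{eq:rge} from $\sqrt s/\bar N$, where $L=0$, to $\mu$. Set $\lambda=-a\beta_0L$ and $X=1+a\beta_0\ln(\mu'^2/\mu^2)$, and let $a_X$ be the coupling at the intermediate scale $\mu'$. Then
\begin{equation}
\ln\tilde s=c_s\,a_{1-\lambda}+\int_{1-\lambda}^1\dd X\left[\frac{C(X-1+\lambda)}{2a^2\beta_0^2}\,\gamma_\mathrm{cusp}(a_X)-\frac{d_0a_X+d_1a_X^2}{a\beta_0}\right],
\end{equation}
up to $\mathcal O(a^2)$ at fixed $\lambda$. With $\bar\beta_i=\beta_i/\beta_0$, the running coupling is
\begin{equation}
a_X=\frac aX-\frac{a^2\bar\beta_1\ln X}{X^2}+\frac{a^3}{X^3}\Big[\bar\beta_1^2(\ln^2X-\ln X)+(\bar\beta_1^2-\bar\beta_2)(X-1)\Big]+\dots
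\end{equation}
The integrals are elementary and yield our main result,
\begin{equation}
\boxed{\;\tilde\omega_\mathrm{NNLL}(N)=(1+a\,c_1)\exp\Big[\frac{g_1}{a}+g_2+a\,g_3\Big],\qquad c_1=h_1+c_s\;}
\label{eq:main}
\end{equation}
with $h_1$ and $c_s$ given in eqs.~\eqref{eq:h1} and~\eqref{eq:soft}. In terms of $\chi=\ln(1-\lambda)$ and $\bar d_1=d_1-\beta_0c_s$,
\begin{align}
g_1&=\frac{2C}{\beta_0^2}\big[\lambda+(1-\lambda)\chi\big],\nonumber\\
g_2&=\frac{2C}{\beta_0^2}\Big[\bar\beta_1\Big(\frac{\chi^2}2+\chi+\lambda\Big)-K_1(\chi+\lambda)\Big]+\frac{d_0\chi}{\beta_0},\nonumber\\
g_3&=\frac{2C}{\beta_0^2(1-\lambda)}\Big[\bar\beta_1^2\Big(\frac{\chi^2}2+\chi+\lambda\Big)+(\bar\beta_2-\bar\beta_1^2+K_2)\frac{\lambda^2}2-K_1\bar\beta_1\Big(\chi+\lambda+\frac{\lambda^2}2\Big)\Big]\nonumber\\
&\quad+\frac{2C}{\beta_0^2}(\bar\beta_2-\bar\beta_1^2)(\chi+\lambda)+\frac{d_0\bar\beta_1(\chi+\lambda)-\bar d_1\lambda}{\beta_0(1-\lambda)} .
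\end{align}
The terms omitted from $\ln\tilde\omega$ are of order $a^2(aL)^k$ with $k\ge0$, so they first affect $\tilde\omega$ at order $a^nL^{2n-4}$. Eq.~\eqref{eq:main} thus fixes the coefficients of $a^nL^{2n},\dots,a^nL^{2n-3}$ for every $n\ge2$.

\subsection{NNLO and N$^3$LO terms}

At fixed $L$ the exponent in eq.~\eqref{eq:main} expands as $\sum_na^nE_n$, with
\begin{equation}
\begin{aligned}
E_1&=CL^2+d_0L,\\
E_2&=-\tfrac13C\beta_0L^3+\big(CK_1-\tfrac12\beta_0d_0\big)L^2+\bar d_1L,\\
E_3&=\tfrac16C\beta_0^2L^4+\tfrac13\big(\beta_0^2d_0-C\beta_1-2CK_1\beta_0\big)L^3+\mathcal O(L^2).
\end{aligned}
\end{equation}
Write $\tilde\omega=\sum_na^n\tilde\omega^{(n)}$. Then $\tilde\omega^{(1)}=E_1+c_1$ and $\tilde\omega^{(2)}=\sum_{k=1}^4w_kL^k+\text{const}$, where
\begin{equation}
\begin{aligned}
w_4&=\tfrac12C^2, & w_3&=C\big(d_0-\tfrac13\beta_0\big),\\
w_2&=\tfrac12d_0(d_0-\beta_0)+C(c_1+K_1),\qquad & w_1&=d_0c_1+\bar d_1 .
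\end{aligned}
\label{eq:w}
\end{equation}
The one-loop amplitude enters $w_2$ and $w_1$, and $w_1$ also needs the NNLL function $g_3$.

To return to $z$ space we set $\mu^2=s$ and define $\mathcal D_k=[\ln^k(1-z)/(1-z)]_+$. Up to constants and power corrections, $L$, $L^2$, $L^3$, and $L^4$ are the moments of $2\mathcal D_0$, $8\mathcal D_1$, $24(\mathcal D_2-\zeta_2\mathcal D_0)$, and $64(\mathcal D_3-3\zeta_2\mathcal D_1+2\zeta_3\mathcal D_0)$. The complete set of NNLO plus distributions is therefore
\begin{equation}
\omega^{(2)}(z)\big|_+=64w_4\mathcal D_3+24w_3\mathcal D_2+(8w_2-192\zeta_2w_4)\mathcal D_1+(2w_1-24\zeta_2w_3+128\zeta_3w_4)\mathcal D_0 .
\label{eq:nnlo}
\end{equation}
At the next order (N$^3$LO), the terms $L^6$ to $L^3$ are given by
\begin{equation}
\tilde\omega^{(3)}=\tfrac16E_1^3+E_1E_2+E_3+c_1\big(\tfrac12E_1^2+E_2\big)+\mathcal O(L^2).
\label{eq:n3lo}
\end{equation}

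\subsection{Inclusive cross section at the production threshold}

We now consider the total partonic cross section for $\delta=1-m_\mathrm{LQ}^2/\hat s\to0$. The analogous expansion for top-quark pairs was given in ref.~\cite{BCFMS}. Here eq.~\eqref{eq:born} gives $\sigma_0\to\alpha_s|y_{q\ell}|^2\delta^2/(96\,m_\mathrm{LQ}^2)$.

The lepton is soft in this limit, but the virtualities $s$ and $t_1$ of the coloured propagators stay of order one, so eq.~\eqref{eq:fact} still applies. There are no Coulomb singularities, because only one heavy coloured particle is produced. The other channels require an additional soft quark. Their phase space scales as $\delta^3$ and their squared amplitude at most as $\delta^0$, which suppresses them by a power of $\delta$.

For $t,u\to0$ only $h=-$ contributes, and $\mathrm{Re}\,r_-^F=\mathrm{Re}\,r_-^A=-1$. At $\mu=m_\mathrm{LQ}$ we find
\begin{equation}
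h_1=C_F(3\zeta_2-6)+C_A(5\zeta_2+2),\qquad c_s=C\zeta_2+4C_F,\qquad d_0=-2C_F .
\end{equation}
The moments of $\sigma_0$ scale as $N^{-3}$, and $N^{-3}\bar N^{-2\eta}$ is the leading moment of $e^{-2\gamma_E\eta}\delta^{2+2\eta}/\Gamma(3+2\eta)$. The ratio $\hat\sigma/\sigma_0$ is thus obtained from $\tilde\omega$, to all orders, by the replacement
\begin{equation}
L^k\to\partial_\eta^k\,\frac{2e^{-2\gamma_E\eta}\delta^{2\eta}}{\Gamma(3+2\eta)}\bigg|_{\eta=0}.
\end{equation}
The first three derivatives of the logarithm of this generating function are $2\ln\delta-3$, $5-4\zeta_2$, and $16\zeta_3-18$. For three colours and $n_f=5$ we obtain $\hat\sigma=\sigma_0(1+af_1+a^2f_2+\dots)$, where, up to terms that vanish as $\delta\to0$,
\begin{align}
f_1&=\frac{52}3\ln^2\delta-\frac{172}3\ln\delta+72+\pi^2,\\
f_2&=\frac{1352}9\ln^4\delta-\frac{29224}{27}\ln^3\delta+\Big(\frac{118072}{27}-\frac{5408}9\zeta_2\Big)\ln^2\delta\nonumber\\
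&\quad+\Big(-\frac{836584}{81}+\frac{6760}3\zeta_2+\frac{13804}9\zeta_3\Big)\ln\delta+\text{const}.
\label{eq:f2}
\end{align}

\subsection{Resonant scalar LQ production}

For $q\ell\to\Phi$ the threshold variable is $z=m_\mathrm{LQ}^2/\hat s$, and only the quark and the LQ radiate gluons. The derivation above applies with the gluon leg removed, with $s=1$ and $u=0$, and with the amplitude $R_0$ of eq.~\eqref{eq:R0}. At $\mu=m_\mathrm{LQ}$, eq.~\eqref{eq:main} therefore holds with
\begin{equation}
C=C_F,\qquad d_0=-2C_F,\qquad c_s=-h_1=C_F(4+\zeta_2),\qquad c_1=0 .
\end{equation}
The first-order term is $\omega^{(1)}=C_F[8\mathcal D_1-4\mathcal D_0-4\zeta_2\delta(1-z)]$, which reproduces the singular part of eq.~(2.3) of ref.~\cite{GS}. The NNLO plus distributions for $n_f=5$ are
\begin{equation}
\begin{aligned}
\omega^{(2)}_{q\ell}(z)\big|_+&=\frac{512}9\mathcal D_3-\frac{1504}9\mathcal D_2+\Big(\frac{7808}{27}-\frac{704}3\zeta_2\Big)\mathcal D_1\\
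&\quad+\Big(-\frac{18736}{81}+\frac{1792}9\zeta_2+\frac{1744}9\zeta_3\Big)\mathcal D_0 .
\end{aligned}
\label{eq:res}
\end{equation}
These are QCD corrections to the $q\ell$ channel. The gluon- and photon-initiated channels of ref.~\cite{GS} must still be added at fixed order.

\subsection{Single vector LQ production}

For a vector LQ the coefficient $h_1$ depends on the ultraviolet completion~\cite{Vector}, and we have not computed it. All other ingredients of eq.~\eqref{eq:main} are independent of spin. In a renormalisable completion the functions $g_{1,2,3}$ and the coefficients $w_{4,3}$ therefore carry over unchanged and multiply the vector Born cross section.

\section{Implications for LQ searches}
\label{sec:searches}

The new terms can be added to an existing NLO prediction without repeating the NLO calculation:
\begin{equation}
\sigma_\mathrm{NLO+NNLL}=\sigma_\mathrm{NLO}+\int\dd\tau\,\dd t\,\frac{\dd\sigma_0}{\dd t}\int\frac{\dd N}{2\pi i}\,\tau^{-N}\tilde{\mathcal L}_{qg}(N)\Big[\tilde\omega_\mathrm{NNLL}-1-a\,\tilde\omega^{(1)}\Big].
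\label{eq:match}
\end{equation}
The contour passes to the left of the Landau singularity at $\lambda=1$ and to the right of all others~\cite{CMNT}. The bracket starts at $\mathcal O(a^2)$ and is the same for $q=u,d,s,c,b$. With $\mu=m_\mathrm{LQ}$, the same PDFs, and the antiquark included in the luminosity, $\sigma_\mathrm{NLO}$ can be read from the tables of ref.~\cite{DG}.

\begin{table}[tbp]
\centering
\begin{tabular}{lccccccc}
\hline
 & $h_1$ & $c_s$ & $d_0$ & $w_4$ & $w_3$ & $w_2$ & $w_1$\\
\hline\hline
$qg$, $s=1$, $t=u=0$ & 29.25 & 12.46 & $-2.67$ & 9.39 & $-22.6$ & 224.5 & $-104.6$\\
$qg$, $s=3$, $t=u=-1$ & 31.84 & 10.66 & $-1.90$ & 9.39 & $-19.3$ & 223.2 & $-55.0$\\
$q\ell$ & $-7.53$ & 7.53 & $-2.67$ & 0.89 & $-7.0$ & 23.0 & $-41.3$\\
\hline
\end{tabular}
\caption{\label{tab:values}Values of the closed-form coefficients for $\mu=m_\mathrm{LQ}$ and $n_f=5$.}
\end{table}

Table~\ref{tab:values} indicates the size of the effect. Take its second row and $\alpha_s=0.09$. For $N=3$ and $N=5$ one has $1+a\tilde\omega^{(1)}=1.49$ and $1.68$, and the NNLO logarithms add $0.09$ and $0.22$. These shifts of 6\% and 13\% are comparable to the NLO scale uncertainty of 5--10\% quoted in ref.~\cite{DG} for masses of 1--2\,TeV. They are values of partonic moments and should not be read as hadronic $K$-factors. A numerical study must also assess the power corrections, which are sizeable in $tW$ production~\cite{LLSW}.

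\section{Conclusions}
\label{sec:conclusions}

We have derived NNLL threshold resummation for single scalar LQ + lepton production and for resonant scalar LQ production. Both now have the logarithmic accuracy previously available for pair production. The result is given in terms of logarithms and dilogarithms. It determines every NNLO plus distribution and the four leading threshold logarithms at all higher orders, and eq.~\eqref{eq:match} combines it with the existing NLO cross sections. The NNLO coefficient of $\delta(1-z)$, which requires the two-loop amplitude, and the NNLO terms suppressed by powers of $1-z$ remain to be computed.

\appendix
\section{One-loop amplitude for $qg\to\Phi\ell$}
\label{app:loop}

\subsection{Diagrams}

We use the background-field Feynman gauge, which reproduces the usual $S$-matrix~\cite{Abbott}, with the external gluon as the background. External states are four-dimensional. With $p=p_1+p_2$, the denominators are
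\begin{equation}
\begin{aligned}
D_0&=(l-p_1)^2, & D_1&=l^2, & D_2&=(l+p_2)^2,\\
D_3&=(l+p_2-p_4)^2-1,\quad & D_4&=(l-p_4)^2-1,\quad & D_5&=(l-p)^2,
\end{aligned}
\end{equation}
and we write
\begin{equation}
\av{\mathcal N}_{ij\dots}=\frac1{\Gamma(1+\ep)}\int\frac{\dd^{4-2\ep}l}{i\pi^{2-\ep}}\,\frac{\mathcal N}{D_iD_j\cdots}.
\end{equation}
We evaluate the integrals for $s<0$ and $t,u<1$ and continue them with $s\to s+i0$. The massless bubble is $B_s=1/\ep+2-L_s$. The bubble with one massive line is $B(x)=1/\ep+2+b_x$, where $b_x=(1-x)L_x/x$.

Three classes of diagrams drop out.
\begin{itemize}
\item The self-energy of the internal LQ cancels the LQ--gluon vertex correction. The full vertex has the form $F_1(2p_3-p_2)^\mu+F_2\,p_2^\mu$. For $p_2^2=0$ and $p_3^2=1$, the background Ward identity equates $t_1F_1$ to the full inverse propagator, and $F_2$ does not contribute.
\item The external-leg corrections vanish. The massless loops are scaleless and the heavy loops are decoupled. The LQ self-energy is proportional to $2(x+1)B(x)$ plus a constant. Its derivative at $x=1$ is zero because $B(1)=-2B'(1)=1/[\ep(1-2\ep)]$.
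\item The remaining seagull diagram is proportional to $\bar u(p_4)\av{\slashed l}_{014}\slashed e\,u(p_1)$. It vanishes because $l$ integrates to a combination of $p_1$ and $p_4$.
\end{itemize}
Eight diagrams are left. They are the quark self-energy $\Sigma$, two quark--gluon vertices $V$, two Yukawa vertices $Y$, and three boxes $X$. Omitting colour, couplings, and the external spinors,
\begin{equation}
\begin{aligned}
\Sigma&=s^{-2}\av{\slashed p\gamma^\mu(\slashed l+\slashed p_2)\gamma_\mu\slashed p\slashed e}_{02}, &
Y_t&=(2e\cdot p_3/t_1)\av{\slashed l(\slashed l-2\slashed p_4)}_{014},\\
V_q&=s^{-1}\av{\slashed p\gamma^\mu(\slashed l+\slashed p_2)\slashed e\slashed l\gamma_\mu}_{012}, &
X_q&=\av{(\slashed l+\slashed p_2)\slashed e(D_1+2\slashed l\slashed p_3)}_{0123},\\
V_g&=s^{-1}\av{\slashed p\gamma^\mu\slashed l\gamma^\nu U_{\nu\mu}}_{015}, &
X_\Phi&=\av{2e\cdot(l+p_3)(D_1+2\slashed l\slashed p_3)}_{0134},\\
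Y_s&=s^{-1}\av{(\slashed l+\slashed p_2)(\slashed l-\slashed p_1+2\slashed p_3)\slashed p\slashed e}_{023},\; &
X_g&=\av{\slashed l\gamma^\nu U_{\nu\mu}(l+2p_3-p)^\mu}_{0145},
\end{aligned}
\end{equation}
where $U_{\nu\mu}=2(e\cdot l\,g_{\nu\mu}+p_{2\nu}e_\mu-e_\nu p_{2\mu})$. The bare correction to $\mathcal S_t+\mathcal S_s$ is $a\,(C_F\mathcal A_F-\frac12C_A\mathcal A_A)$, with
\begin{equation}
\mathcal A_F=\Sigma+V_q+Y_s+Y_t+X_q+X_\Phi,\qquad \mathcal A_A=V_q+V_g+X_q+X_\Phi+X_g .
\label{eq:sums}
\end{equation}

We take $u(p_1)=|1\rangle$, $\bar u(p_4)=\langle4|$, and $\langle ij\rangle[ji]=2p_i\cdot p_j$. The unnormalised polarisation vectors are defined by $2e_+\cdot l=\langle1|l|2]$ and $2e_-\cdot l=\langle2|l|1]$. We divide the $+$ amplitude by $-\langle1|p_4|2]\langle41\rangle$ and the $-$ amplitude by $\langle42\rangle$. Then
\begin{equation}
(\mathcal S_t,\mathcal S_s)_+=(1/t_1,\,0),\qquad(\mathcal S_t,\mathcal S_s)_-=(t/t_1,\,-1),
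\end{equation}
and both tree amplitudes equal $1/t_1$.

In the spirit of ref.~\cite{Pittau} we describe the loop momentum by $x_i=2l\cdot p_i$ and
\begin{equation}
\alpha=\frac{\langle1|l|2]}{\langle1|p_4|2]},\qquad\bar\alpha=\frac{\langle2|l|1]}{\langle2|p_4|1]}.
\end{equation}
In an integral linear in $l$, both $\alpha$ and $\bar\alpha$ pick out the coefficient of $p_4$. This is the sum of the Feynman parameters of the massive lines.

\subsection{Triangles}

A triangle equals $-\int\dd^3\xi\,\delta(1-\sum\xi_i)\,\mathcal F^{-1-\ep}$, with the polynomials $\mathcal F$ of table~\ref{tab:tri}. The divergent scalar integrals can also be found in ref.~\cite{EZ}. We abbreviate
\begin{equation}
k_x=-\frac{L_x}\ep+L_x^2+\Li(x),\qquad sT_0=\frac1{\ep^2}-\frac{L_s}\ep+\frac{L_s^2}2-\zeta_2 .
\end{equation}
The function $T$ of eq.~\eqref{eq:defs} arises as
\begin{equation}
T(s)=-\int_0^1\frac{\dd v\,\dd w}{-s(1-w)v+w(1-v)} .
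\label{eq:T}
\end{equation}
The associated vector integrals are $\av{l}_{145}=\av{l+p_2}_{023}=A\,p+Z\,p_4$. Contraction with $p_4$ and $p$ gives
\begin{equation}
(s-1)A=L_s-T,\qquad(s-1)Z=1+sT-2sA .
\label{eq:AZ}
\end{equation}

\begin{table}[tbp]
\centering
\begin{tabular}{cccc}
\hline
Lines & $\mathcal F$ & $\av1$ & $\av\alpha=\av{\bar\alpha}$\\
\hline\hline
012 & $-s\xi_0\xi_2$ & $T_0$ & $0$\\
023 & $-s\xi_0\xi_2+\xi_3(\xi_2+\xi_3)$ & $T$ & $Z$\\
014 & $\xi_4(1-t\xi_0)$ & $k_t/t$ & $-(1+b_t)/t$\\
013 & $\xi_3(\xi_3-u_1\xi_1)$ & $[1/(2\ep^2)+k_u]/u_1$ & $L_u/u$\\
034 & $\xi_3+\xi_4-\xi_0(\xi_3+t\xi_4)$ & $[\zeta_2-\Li(t)]/t_1$ & $\av1-L_t/t$\\
134 & $\xi_3+\xi_4-u\xi_1\xi_3$ & $-\Li(u)/u$ & $\av1+(1+b_u)/u$\\
\hline
\end{tabular}
\caption{\label{tab:tri}Triangle integrals through $\mathcal O(\ep^0)$. The entries for 015 and 145 equal those for 012 and 023. The entries for 123 and 045 follow from those for 014 and 013 by $t\leftrightarrow u$.}
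\end{table}

For the massless triangles the coefficient of $g^{\mu\nu}$ in $\av{l^\mu l^\nu}$ is $B_s/(4-4\ep)$, and
\begin{equation}
\big\langle\xi_0^i\xi_2^j\big\rangle_{012}=\frac{(-s)^{-\ep}}{s}\,\frac{\Gamma(i-\ep)\Gamma(j-\ep)}{\Gamma(i+j+1-2\ep)} .
\end{equation}
Using the Dirac equation we obtain
\begin{equation}
\begin{gathered}
\Sigma=-(1-\ep)B_s\,\mathcal S_s,\qquad V_q=-(1+2\ep)B_s\,\mathcal S_s,\qquad V_g=(2sT_0+B_s)\,\mathcal S_s,\\
Y_s=\big[B(1)+(2-s)A\big]\mathcal S_s,\qquad Y_t=\big[2k_t/t-B(t)\big]\mathcal S_t .
\end{gathered}
\label{eq:easy}
\end{equation}
The algebra of $Y_t$ also gives the on-shell $\Phi q\ell$ vertex,
\begin{equation}
C_F\big[2\av1_{013}\big|_{u=0}-B(1)\big]=-C_F\Big(\frac1{\ep^2}+\frac1\ep+2\Big).
\label{eq:vertex}
\end{equation}

\subsection{Boxes}

Decomposing $l$ along $p_1$, $p_2$, and $e_\pm$ gives
\begin{equation}
tu(\alpha+\bar\alpha)=-(ux_1+tx_2+sx_4),\qquad tu\,\alpha\bar\alpha=x_1x_2-sD_1 .
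\label{eq:ident}
\end{equation}
We have dropped the square of the $(-2\ep)$-dimensional part of $l$. The boxes have rank at most two once $D_1$ is cancelled, so this term contributes only at $\mathcal O(\ep)$. The $x_i$ cancel propagators through
\begin{equation}
\begin{gathered}
x_1=D_1-D_0,\qquad x_4=D_1-D_4-1=D_2-D_3+u_1,\\
x_2=D_2-D_1=D_3-D_4-u=s+D_0-D_5 .
\end{gathered}
\label{eq:x}
\end{equation}
Let $n=D_1+2(x_2-x_4+u\alpha)$. Expanding $\langle4|$ and $|4]$ in the spinors of $p_1$ and $p_2$ turns the boxes into
\begin{equation}
\begin{aligned}
X_q^+&=-\tfrac2s\av{(x_2+u\alpha)(x_1-u_1\alpha)}_{0123},\\
X_q^-&=-\av{(x_1+s+t\bar\alpha)\big[D_1+\tfrac2s(tu\bar\alpha-u_1x_2)\big]}_{0123},\\
X_\Phi^+&=\av{n(1-\alpha)}_{0134},\qquad X_\Phi^-=t\av{n(1-\bar\alpha)}_{0134},\\
X_g^+&=\av{2(x_2+u\alpha)-n\alpha}_{0145},\\
X_g^-&=\av{2t(x_2+u\alpha)-tn\bar\alpha+(x_2-s-2t_1)(x_1+t\bar\alpha)}_{0145}.
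\end{aligned}
\label{eq:num}
\end{equation}

As basic integrals we use $W_q=\av\alpha_{0123}$, $W_\Phi=\av\alpha_{0134}$, and $W_g=\av\alpha_{0145}$, which are finite. For $W_q$ the polynomial is $\mathcal F=-s\xi_0\xi_2+\xi_3(\xi_2+\xi_3-u_1\xi_1)$. The substitution $\xi_0=1-w$, $\xi_1=wr$, $\xi_2=w(1-r)v$ gives
\begin{equation}
W_q=\int_0^1\frac{w(1-v)\,\dd r\,\dd v\,\dd w}{[-s(1-w)v+w(1-v)(1-ur)]^2}
=\frac1u\left[T(s)-\frac{T\big(s/(1-u)\big)}{1-u}\right]=\frac Tu+\frac{\Lambda_u}{2tu},
\end{equation}
where we integrated over $r$ and used eq.~\eqref{eq:T}. The box 0145 has the same polynomial with $t\leftrightarrow u$, so $W_g=T/t+\Lambda_t/(2tu)$.

For $W_\Phi$ we set $\xi_3=wv$ and $\xi_4=w(1-v)$. Then $\mathcal F=w(w+\xi_0\rho+\xi_1\rho')$ with $\rho=(1-t)(1-v)$ and $\rho'=1-uv$. Integration over the remaining simplex and partial fractions give
\begin{equation}
tu\,W_\Phi=\int_0^1\dd v\left[\frac{\ln\rho'}v-\frac{(1-t)\ln\rho}{1-\rho}+\frac{s\ln(\rho/\rho')}{\rho'-\rho}\right]=L_tL_u .
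\end{equation}
The three terms integrate to $-\Li(u)$, $\zeta_2-\Li(t)$, and $\Li(t)+\Li(u)-\zeta_2+L_tL_u$.

Integrating the first identity in eq.~\eqref{eq:ident} now determines the scalar boxes,
\begin{equation}
\begin{aligned}
G_\Phi&\equiv t_1u_1\av1_{0134}=\frac1{2\ep^2}+k_t+k_u+\varphi,\qquad \varphi=\Li(t)+\Li(u)-\zeta_2+2L_tL_u,\\
G_g&\equiv st_1\av1_{0145}=\frac3{2\ep^2}-\frac{L_s+2L_t}\ep+L_t^2+2L_sL_t+2\Li(t)-4\zeta_2 .
\end{aligned}
\end{equation}
The rank-two integrals follow from $\alpha^2=\alpha(\alpha+\bar\alpha)-\alpha\bar\alpha$, eqs.~\eqref{eq:ident} and~\eqref{eq:x}, and table~\ref{tab:tri}:
\begin{equation}
\begin{aligned}
\av{x_1x_2}_{0123}&=sA-uZ-1-b_u,\\
tu\av{\alpha^2}_{0123}=tu\av{\bar\alpha^2}_{0123}&=-su_1W_q+tZ-b_u+s(T-A),\\
tu\av{\alpha^2}_{0134}&=(1+b_t)(1+b_u),\\
tu\av{\alpha\bar\alpha}_{0134}&=1+b_t+b_u+\zeta_2-\Li(t)-\Li(u),\\
tu\av{\alpha^2}_{0145}&=-st_1W_g+uZ-b_t+s(T-A),\\
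tu\av{\alpha\bar\alpha}_{0145}&=s(A-T)-tZ-1-b_t .
\end{aligned}
\end{equation}
Inserting them into eq.~\eqref{eq:num} and eliminating $Z$ with eq.~\eqref{eq:AZ}, we find
\begin{equation}
\begin{aligned}
X_q^+&=\tfrac2t\big(sA+b_u-u_1^2W_q+u_1T\big),\\
X_q^-&=sA+2b_u-2tW_q+1/\ep^2+2k_u,\\
X_\Phi^+&=\big[2k_t-L_t-2b_u(1+b_t)\big]/t-2G_\Phi/t_1+(4u-2)W_\Phi,\\
X_\Phi^-&=2k_t-L_t-2b_u+2\varphi-2tG_\Phi/t_1-2tW_\Phi,\\
X_g^+&=(L_t-2k_t-2sA)/t+2T+2G_g/t_1+2(u_1-s/t)W_g,\\
X_g^-&=L_t-sA+2sT_0+2G_g/t_1-2tW_g .
\end{aligned}
\label{eq:boxes}
\end{equation}

\subsection{Sum and renormalisation}

We insert eqs.~\eqref{eq:easy} and~\eqref{eq:boxes} into eq.~\eqref{eq:sums}. With eq.~\eqref{eq:AZ} and the relations $t_1u_1W_\Phi=b_tb_u$ and $2tu(W_q+W_\Phi+W_g)=\Lambda$, the result is
\begin{equation}
t_1\mathcal A_F^h=-\frac1{\ep^2}-\frac1\ep-2-2k_u-2\varphi+r_h^F,\qquad
\frac{t_1}2\mathcal A_A^h=G_g-G_\Phi+r_h^A ,
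\end{equation}
with $r_h^{F,A}$ as in eq.~\eqref{eq:r}. Conversion to the $\overline{\rm MS}$ normalisation multiplies these expressions by $e^{\ep\gamma_E}\Gamma(1+\ep)=1+\zeta_2\ep^2/2+\dots$. The counterterms of $y_{q\ell}$ and $g_s$ add $-(3C_F+\beta_0)/(2\ep)$ to the relative correction. This gives eqs.~\eqref{eq:poles} and~\eqref{eq:R}. The same conversion applied to eq.~\eqref{eq:vertex} gives eq.~\eqref{eq:R0}.

\section{Universal constants}
\label{app:constants}

For $C_F=4/3$ and $C_A=3$, the coefficients in $\dd a/\dd\ln\mu^2=-\sum_i\beta_ia^{i+2}$ are
\begin{equation}
\beta_0=11-\tfrac23n_f,\qquad\beta_1=102-\tfrac{38}3n_f,\qquad\beta_2=\tfrac{2857}2-\tfrac{5033}{18}n_f+\tfrac{325}{54}n_f^2 .
\end{equation}
The cusp coefficients are~\cite{MVV}
\begin{equation}
\begin{aligned}
K_1&=C_A\big(\tfrac{67}9-2\zeta_2\big)-\tfrac{10}9n_f,\\
K_2&=C_A^2\big(\tfrac{245}6-\tfrac{134}{27}\pi^2+\tfrac{11}{45}\pi^4+\tfrac{22}3\zeta_3\big)+C_An_f\big(-\tfrac{209}{27}+\tfrac{20}{27}\pi^2-\tfrac{28}3\zeta_3\big)\\
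&\quad+C_Fn_f\big(-\tfrac{55}6+8\zeta_3\big)-\tfrac4{27}n_f^2 .
\end{aligned}
\end{equation}
Through two loops, the remaining anomalous dimensions enter in the combinations~\cite{BN,BNX,Ahrens}
\begin{equation}
\begin{aligned}
\gamma^Q&=-2C_F(a+K_1a^2)+4C_FC_A(1-\zeta_3)\,a^2,\\
\gamma^i+\gamma^{\phi_i}&=C_i\Big[C_A\big(14\zeta_3-\tfrac{404}{27}\big)+\tfrac{56}{27}n_f+\beta_0\zeta_2\Big]a^2,\qquad i=q,g .
\end{aligned}
\end{equation}

\end{document}
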